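# A short proof of parabolic implosion in the parameter space of cubic polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** R. Zhang described the escaping locus of the Lavaurs maps of $z+az^2+z^3$. We give a short proof of his two main theorems. A capacity estimate shows that the higher of the two critical points, measured in the Fatou coordinate, cannot escape in one step. The equation for escaping parameters then becomes a fixed point equation for a holomorphic self-map of a half-plane. No analysis of the degenerate bifurcation at $a=0$ is needed. The proof also removes Zhang's restriction on the phase.

## 1. Introduction

Let $f_{\lambda,a}(z)=\lambda z+az^2+z^3$, and let $\mathcal C_\lambda$ be the set of $a$ for which its Julia set is connected. Write $f_a=f_{1,a}$. Let $K_a$ be the filled Julia set of $f_a$ and, for $a\ne0$, let $B_a$ be the basin of the parabolic point $0$.

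A *parabolic component* is a component of the set of $a\neq0$ for which both critical points lie in $B_a$. It is *adjacent* if both lie in the immediate basin. The *central part* $\mathcal K_1$ is the closure of the union of those parabolic components that can be joined to an adjacent one by an arc lying, except for finitely many points, in parabolic components. About the analogous sets $\mathcal K_\lambda$ we use only that $\mathcal K_\lambda\subset\mathcal C_\lambda$.

Fix $\lambda_n=e^{2\pi i\alpha_n}$, integers $N_n\to+\infty$ and $\tau\in\mathbb C$ with
$$|\lambda_n|\le1,\qquad 1/\alpha_n=N_n-\tau+o(1).$$
Then $\operatorname{Im}\tau\ge0$. For $a\ne0$, the iterates $f_{\lambda_n,a}^{N_n}$ converge on $B_a$ to the *Lavaurs map* $L_a:B_a\to\mathbb C$. A critical point $c$ of $f_a$ *escapes at level* $N\ge1$ if $L_a^N(c)$ is defined and lies outside $K_a$. Let $\mathbf{Esc}$ be the set of $a\in\operatorname{int}\mathcal K_1$ with an escaping critical point, and let $\mathbf{Esc}^1$ be the subset where the level is $1$.

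A parameter is *Misiurewicz parabolic* if a critical point of $f_a$ is an iterated preimage of $0$. A *croissant* is a simply connected domain whose closure is homeomorphic to the closed region between two internally tangent circles. Put $\mathbb H=\{\operatorname{Re}\zeta>0\}$. For $a\in\operatorname{int}\mathcal K_1$, let $\beta_a:\mathbb C\setminus K_a\to\mathbb C\setminus\overline{\mathbb D}$ be the Böttcher coordinate, with its sign chosen so that the ray of angle $0$ lands at $0$.

**Theorem A.** *We have $\mathbf{Esc}\subset\mathcal K_1\setminus\limsup_n\mathcal K_{\lambda_n}$. On each component $\mathcal E$ of $\mathbf{Esc}$, exactly one critical point $c_*(a)$ escapes, at a constant level $N$. There is a conformal isomorphism $\Phi_{\mathcal E}:\mathcal E\to\mathbb H$ with*
$$\exp\Phi_{\mathcal E}(a)=\beta_a\big(L_a^N(c_*(a))\big).$$

**Theorem B.** *Let $\mathcal E$ be a component of $\mathbf{Esc}^1$.*

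- **(I)** *$\partial\mathcal E\cap\partial\mathcal K_1$ is a single point, which is Misiurewicz parabolic or $0$. We say that $\mathcal E$ is attached there.*
- **(II)** *Exactly one component is attached at each Misiurewicz parabolic parameter of $\partial\mathcal K_1$, and exactly two are attached at $0$.*
- **(III)** *A sequence $a_n\in\mathcal E$ tends to $\partial\mathcal K_1$ if and only if $\Phi_{\mathcal E}(a_n)$ tends to $\{0,\infty\}$.*
- **(IV)** *Distinct components have disjoint closures, unless both are attached at $0$.*
- **(V)** *$\mathcal E$ is a croissant.*

### Previous work

These are the main theorems of Zhang [Z25], except that he proves (IV) and (V) only when $\operatorname{Im}\tau>0$ or $\tau\in\mathbb Q$. (We have made the exponent $N$ and the sign of $\beta_a$ explicit.) They are parameter analogues of results of Lavaurs [La, Do].

To my knowledge, [Z25] contains the only previous proof. Its main difficulty is the parameter $a=0$. It uses Oudkerk's theory of degenerate parabolic bifurcation [Ou], an orbit correspondence, a case-by-case classification of escaping components in the dynamical plane, puzzle estimates and a transversality argument.

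### What is new

Our proof uses none of those tools, and it gives (IV) and (V) for every $\tau$ with $\operatorname{Im}\tau\ge0$. It rests on two observations.

1. In the repelling Fatou coordinate, the complement of the basin lies strictly below the higher critical point (Proposition 2).
2. Consequently, prescribing the position of the escaping critical point amounts to finding a fixed point of a self-map of a half-plane (§6). The Denjoy–Wolff theorem gives existence and the Schwarz lemma gives uniqueness. This also applies to positions on the Julia set, so it describes $\overline{\mathcal E}$ all at once.

For Theorem A we use the wringing deformation of Branner and Hubbard [BH], as Zhang does; see also [Na]. We define $\Phi_{\mathcal E}$ in the repelling Fatou coordinate, which makes the classification of dynamical components unnecessary.

No result of [Z25] is used. Besides classical facts, our only input is the earlier description of $\mathcal K_1$ in [Z24], stated below as Theorem Z. It does not involve Lavaurs maps, and it is also an input of [Z25, §2.3].

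## 2. Quoted results

For (F1)–(F3), see [Mi, §10], [Sh], [Do] and [Ch, §1].

**(F1) Fatou coordinates.** Let $a\ne0$, $Z=-1/(az)$ and $\rho=1-a^{-2}$. There are holomorphic maps $\phi_a:B_a\to\mathbb C$ and $\psi_a:\mathbb C\to\mathbb C$ with
$$\phi_a\circ f_a=\phi_a+1,\qquad \psi_a(w+1)=f_a(\psi_a(w)).$$
For large $R$, the attracting sector $|\arg(Z-R)|<3\pi/4$ lies in $B_a$, and $\phi_a$ is univalent on it. On the repelling sector $|\arg(-Z-R)|<3\pi/4$ there is an inverse branch $\psi_a^{-1}$. We normalize both $\phi_a$ and $\psi_a^{-1}$ to be
$$Z-\rho\log Z+o(1)\qquad(Z\to\infty),$$
with $\arg Z\in(-\pi,\pi)$ and $\arg Z\in(0,2\pi)$ respectively. These maps are holomorphic in $a$, and all estimates are locally uniform in $a\in\mathbb C^*$. In particular, for some $M$ that is locally uniform in $a\in\mathbb C^*$:

- $\psi_a(w)\in B_a$ when $|\operatorname{Im}w|>M$. The horn map $E_a=\phi_a\circ\psi_a$ commutes with $w\mapsto w+1$ and equals $w+o(1)$ as $\operatorname{Im}w\to+\infty$.
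- The branch $\phi_a^{-1}$ is defined for $\operatorname{Re}w>M$ and tends to $0$ at $\infty$. Every orbit in $B_a$ enters its image.

The basin $B_a$ always contains a critical point.

**(F2) Backward orbits.** Suppose that $f_a(z_{n+1})=z_n$ and $z_n\to0$, with the $z_n$ not all zero. Then $z_n=\psi_a(w-n)$ for a unique $w$, namely $w=\psi_a^{-1}(z_n)+n$ for large $n$. Every $w\in\mathbb C$ arises in this way.

If $a$ and the orbit vary continuously and $z_n\to0$ locally uniformly, then locally one value of $n$ suffices. Indeed, the local inverse of $f_a$ preserves the repelling sector. So $w$ varies continuously, and holomorphically if the data do.

**(F3) Lavaurs' theorem.** If $a_n\to a\ne0$, then $f_{\lambda_n,a_n}^{N_n}$ converges locally uniformly on $B_a$ to $L_a=\psi_a\circ(\phi_a+\tau)$.

**(F4) Jordan basins** [TY]. If $a\neq0$ and both critical points lie in the immediate basin, then $B_a$ is a Jordan domain and $K_a=\overline{B_a}$.

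**(F5) Logarithmic capacity** [Ra, §§5.2–5.3]. A continuum of diameter $d$ has capacity at least $d/4$. A curve of length $\ell$ has capacity at most $\ell/4$. If $\Gamma,Y$ are compact and $\kappa:\mathbb C\setminus\Gamma\to\mathbb C\setminus Y$ is holomorphic with $\kappa(x)=x+O(1)$ at $\infty$, then $\operatorname{cap}Y\le\operatorname{cap}\Gamma$.

Finally, let $P(z)=z+z^2$. Its parabolic basin $B_P$ is a Jordan domain. Let $\varphi$ be its attracting Fatou coordinate with $\varphi(-1/2)=0$, and let $\Omega$ be the petal that $\varphi$ maps conformally onto $\mathbb H$. Let $c_1(a),c_2(a)$ be the critical points of $f_a$. They can be followed holomorphically on $\mathbb C\setminus[-\sqrt3,\sqrt3]$, and they are exchanged across the slit.

**Theorem Z** ([Z24, Theorem A and Proposition 3.33]; the slit is identified in [Z22, §2.3]). *There are two adjacent components, $\mathcal H\supset(0,\sqrt3]$ and $-\mathcal H$. They are Jordan domains whose closures meet only at $0$, and $\mathcal K_1=\overline{\mathcal H}\cup(-\overline{\mathcal H})$. For a suitable numbering of $c_1,c_2$, there is a conformal isomorphism*
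$$\Pi:B_P\setminus\overline\Omega\to\mathcal H\setminus(0,\sqrt3]$$
*such that $\phi_a(c_2)-\phi_a(c_1)=\varphi(z)$ for $a=\Pi(z)$.*

Thus $\operatorname{int}\mathcal K_1=\mathcal H\cup(-\mathcal H)$. Since $z\mapsto-z$ conjugates $f_{\lambda,a}$ to $f_{\lambda,-a}$, it suffices to work in $\mathcal H$.

## 3. The height inequality

For $a\in\mathcal H$ put
$$X_a=\psi_a^{-1}(\mathbb C\setminus B_a),\qquad Q=\{\zeta\in\mathbb C^*:\operatorname{Re}\zeta\ge0\}.$$
By (F4), $\beta_a^{-1}$ extends to a homeomorphism $\mathbb C\setminus\mathbb D\to\mathbb C\setminus B_a$. Put $b_a(\zeta)=\beta_a^{-1}(e^\zeta)$ for $\operatorname{Re}\zeta\ge0$.

**Lemma 1.** *There is a bijection $\chi_a:Q\to X_a$ with*
$$\psi_a\circ\chi_a=b_a,\qquad\chi_a(3\zeta)=\chi_a(\zeta)+1.$$
*It is continuous in $(a,\zeta)$ and holomorphic in $a$. It maps $\mathbb H$ conformally onto $\psi_a^{-1}(\mathbb C\setminus K_a)$. Moreover*
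$$\chi_a(\zeta)=\log_3|\zeta|+O(1)\quad\text{on }Q,\text{ locally uniformly in }a\in\mathcal H.\tag{1}$$

*Proof.* Consider the inverse Böttcher map tangent to the identity at $\infty$. By the $\lambda$-lemma, its extension to $\mathbb C\setminus\mathbb D$ is jointly continuous, and holomorphic in $a$. It sends $1$ to a fixed point, hence to $0$ or $-a$. For $a>0$ this point is $0$, since the ray of angle $0$ is $(0,\infty)$. By connectedness it is $0$ throughout $\mathcal H$. So this map is $\beta_a^{-1}$.

The nonconstant backward orbits of $z^3$ in $\mathbb C\setminus\mathbb D$ that tend to $1$ are the sequences $\exp(3^{-n}\zeta)$, with $\zeta\in Q$ uniquely determined. Let $\chi_a(\zeta)$ be the point that (F2) associates with $z_n=b_a(3^{-n}\zeta)$. This gives the bijection and its regularity.

Finally, $\chi_a(\zeta)-\log_3|\zeta|$ is continuous and invariant under $\zeta\mapsto3\zeta$, which gives (1). ∎

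The *height* of a critical point $c$ is $\operatorname{Im}\phi_a(c)$. Denote the two heights by $h^-(a)\le h^+(a)$. They are continuous on $\mathcal H$.

**Proposition 2.** *If $a\in\mathcal H$ and $w\in X_a$, then $\operatorname{Im}w<h^+(a)$.*

*Proof.* Drop the index $a$. Put
$$\mathbf e(w)=e^{-2\pi iw},\qquad Y=\mathbf e(X),\qquad v_j=\mathbf e(\phi(c_j)).$$
Since $|\mathbf e(w)|=e^{2\pi\operatorname{Im}w}$, it suffices to show that
$$|y|<\tfrac12(|v_1|+|v_2|)\qquad(y\in Y).\tag{2}$$
We do this by lifting an explicit rational map through the horn map.

*Step 1: the rational map.* Choose $s_j$ with $s_j^2=v_j$, and set
$$p_\pm=-\frac{(s_1\pm s_2)^2}4,\qquad d=\frac{v_1-v_2}4,\qquad G(x)=\frac{(x-p_+)(x-p_-)}x.$$
Then
$$G(x)-v_1=\frac{(x-d)^2}x,\qquad G(x)-v_2=\frac{(x+d)^2}x.\tag{3}$$
Let $\Gamma=[p_+,0]\cup[0,p_-]$. By the parallelogram law, its length is at most
$$|p_+|+|p_-|=\tfrac12(|v_1|+|v_2|).$$

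The domain $\widehat{\mathbb C}\setminus\Gamma$ is simply connected and omits $0$. Hence $V=\mathbf e^{-1}(\mathbb C\setminus\Gamma)$ is a simply connected domain containing an upper half-plane. The function $G(x)/x$ has no zero or pole outside $\Gamma$ and equals $1$ at $\infty$. So $G$ lifts to a holomorphic map $g:V\to\mathbb C$ with
$$\mathbf e\circ g=G\circ\mathbf e,\qquad g(w+1)=g(w)+1,\qquad g(w)=w+o(1)\ \text{ as }\operatorname{Im}w\to+\infty.$$

*Step 2: lifting through $\phi$.* On a sufficiently high upper half-plane $U$, define $k=E^{-1}\circ g$ and $\gamma=\psi\circ k$. Then $\phi\circ\gamma=g$. We claim that $\gamma$ continues analytically along every path in $V$ starting in $U$.

For large $n$, the function $\phi^{-1}(g+n)$ is holomorphic near the path, and
$$f^n\circ\gamma=\phi^{-1}(g+n)\tag{4}$$
near its initial point. As $f^n$ is a polynomial, a solution of (4) can branch only at a point $w$ where the right side is a critical value of $f^n$. At such a point $G(\mathbf e(w))\in\{v_1,v_2\}$. By (3), this forces $v_1\ne v_2$, and the right side of (4) has local degree $2$ at $w$.

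Since $v_1\ne v_2$, both critical points of $f$ are simple, and neither lies in the orbit of the other. Neither is periodic. So $f^n$ has local degree at most $2$ everywhere. Hence all solutions of (4) are holomorphic near $w$, which proves the claim.

By the monodromy theorem, $\gamma$ extends to $V$. By (4) it takes values in $B$, and by the identity theorem $\gamma(w+1)=f(\gamma(w))$.

*Step 3: lifting through $\psi$.* The functions $\gamma(w-n)$ are uniformly bounded on $V$, and on $U$ they equal $\psi(k(w)-n)$, which tends to $0$. By Vitali's theorem they tend to $0$ locally uniformly on $V$. By (F2), $k$ extends holomorphically to $V$ with $\psi\circ k=\gamma$. In particular $k$ omits $X$.

The map $k$ commutes with $w\mapsto w+1$ and equals $w+o(1)$ at $+i\infty$. So it descends to a holomorphic map $\kappa:\mathbb C\setminus\Gamma\to\mathbb C\setminus Y$ with $\kappa(x)=x+O(1)$ at $\infty$.

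*Step 4: capacity.* By Lemma 1, $Y$ is the image of $Q\cap\{1\le|\zeta|\le3\}$ under $\mathbf e\circ\chi$, so it is a continuum in $\mathbb C^*$. The image of $[1,3]$ is a loop that winds once around $0$, so $Y$ meets every ray from $0$. Applying this to the ray opposite to $y\in Y$, and then (F5), gives
$$|y|<\operatorname{diam}Y\le4\operatorname{cap}Y\le4\operatorname{cap}\Gamma\le\tfrac12(|v_1|+|v_2|).$$
This is (2). ∎

The next corollary is the only estimate we need near $a=0$.

**Corollary 3.** *If $0<a<\sqrt3$ and $w\in X_a$, then*
$$h^-(a)+2\pi(a^{-2}-1)<\operatorname{Im}w<h^+(a).$$

*Proof.* The map $f_a$ is real and its critical points are complex conjugate. By the normalizations in (F1), $h^-=-h^+$, and $X_a$ is invariant under $w\mapsto\bar w-2\pi i\rho$. Apply Proposition 2 to $w$ and to $\bar w-2\pi i\rho$. ∎

## 4. Proof of Theorem A

Suppose that a critical point $c$ of $f_a$ escapes at level $N$. Let $a_n\to a$ and $z_n\to c$. By (F3),
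$$f_{\lambda_n,a_n}^{NN_n}(z_n)\to L_a^N(c)\notin K_a.$$
So $z_n$ has an unbounded orbit under $f_{\lambda_n,a_n}$ for large $n$. Taking $z_n$ critical shows that $a\notin\limsup\mathcal C_{\lambda_n}$, which proves the inclusion.

Since $|\lambda_n|\le1$, the polynomial $f_{\lambda_n,a}$ has a bounded critical orbit. Hence only one critical point of $f_a$ escapes, counted with multiplicity. Escaping at level $N$ is an open condition. So on a component $\mathcal E\subset\mathcal H$ of $\mathbf{Esc}$, the escaping point $c_*(a)$ is holomorphic and $N$ is constant.

By Lemma 1, the equation
$$\chi_a(\Phi(a))=\phi_a\big(L_a^{N-1}(c_*(a))\big)+\tau\tag{5}$$
defines a holomorphic map $\Phi:\mathcal E\to\mathbb H$. Applying $\beta_a\circ\psi_a$ gives the formula in the theorem. It remains to invert $\Phi$.

*The deformation.* Fix $a_0\in\mathcal E$ and put $u_0=\Phi(a_0)$. For $u\in\mathbb H$, let
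$$\ell_u(\zeta)=\zeta+(u-u_0)\frac{\operatorname{Re}\zeta}{\operatorname{Re}u_0}.$$
This real-linear automorphism of $\mathbb H$ sends $u_0$ to $u$. It commutes with $\zeta\mapsto3\zeta$ and $\zeta\mapsto\zeta+2\pi i$, and its Beltrami coefficient is holomorphic in $u$.

Transport this coefficient by $b_{a_0}$ to $\mathbb C\setminus K_{a_0}$. Pull it back to the disjoint sets $L_{a_0}^{-j}(\mathbb C\setminus K_{a_0})$, $j\geq1$, and extend it by $0$ elsewhere. Since $f_{a_0}$ and $L_{a_0}$ commute, the resulting coefficient $\mu_u$ is invariant under both.

The measurable Riemann mapping theorem gives quasiconformal maps $\theta_u$ with coefficient $\mu_u$, fixing $0$, holomorphic in $u$, with $\theta_{u_0}=\mathrm{id}$. They conjugate $f_{a_0}$ to a holomorphic family of cubic polynomials with a double fixed point at $0$. As $\mathbb H$ is simply connected, we can rescale $\theta_u$ holomorphically to make these polynomials monic. Thus
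$$\theta_u\circ f_{a_0}=f_{a(u)}\circ\theta_u,$$
where $a(\cdot):\mathbb H\to\mathcal H$ is holomorphic and $a(u_0)=a_0$.

By (F2), $\theta_u$ induces a quasiconformal homeomorphism $\eta_u$ of $\mathbb C$ with
$$\psi_{a(u)}\circ\eta_u=\theta_u\circ\psi_{a_0}.$$
It commutes with $w\mapsto w+1$ and is holomorphic in $u$. Since $\mu_u$ is $L_{a_0}$-invariant, the map $\eta_u\circ(\phi_{a_0}+\tau)\circ\theta_u^{-1}$ is holomorphic. It conjugates $f_{a(u)}$ on a petal to the unit translation, so it is a Fatou coordinate. Therefore
$$\eta_u\circ(\phi_{a_0}+\tau)=(\phi_{a(u)}+\tau(u))\circ\theta_u\tag{6}$$
for a holomorphic function $\tau(u)$ with $\tau(u_0)=\tau$.

*The phase is constant.* By (6), $\eta_u$ conjugates $E_{a_0}+\tau$ to $E_{a(u)}+\tau(u)$. In the coordinate $e^{2\pi iw}$, these maps fix $0$ with multipliers $e^{2\pi i\tau}$ and $e^{2\pi i\tau(u)}$.

If $\tau$ is real, then so is $\tau(u)$, because being attracting or repelling is a topological property. If $\operatorname{Im}\tau>0$, then $E_{a_0}+\tau$ maps some upper half-plane $U$ into itself. No point of $\psi_{a_0}(U)$ escapes under $L_{a_0}$, so $\eta_u$ is conformal on $U$ and the two multipliers agree. In both cases $\operatorname{Im}\tau(u)$ is constant, so $\tau(u)\equiv\tau$.

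*Conclusion.* Now $\theta_u$ conjugates $L_{a_0}$ to $L_{a(u)}$, so $a(u)\in\mathcal E$. Uniqueness of the Böttcher coordinate gives $\theta_u\circ b_{a_0}=b_{a(u)}\circ\ell_u$, and hence $\eta_u\circ\chi_{a_0}=\chi_{a(u)}\circ\ell_u$. Applying $\eta_u$ to (5) at $a_0$ yields
$$\Phi(a(u))=\ell_u(u_0)=u.$$
So $a(\cdot)\circ\Phi$ is the identity on the open set $a(\mathbb H)$, and therefore on all of $\mathcal E$. Thus $\Phi_{\mathcal E}=\Phi$ is a conformal isomorphism. ∎

## 5. Tiles

A *tile* is a component of $\{a\in\mathcal H:h^-(a)<h^+(a)\}$. On a tile, the lower and higher critical points $c^-$ and $c^+$ are holomorphic functions of $a$. So is
$$\delta=\phi_a(c^-)-\phi_a(c^+),$$
which takes values in the lower half-plane $\mathbb L$.

**Lemma 4.** *The function $\delta$ maps each tile conformally onto $\mathbb L$. Its inverse $A$ extends continuously to $\mathbb L\cup\mathbb R\cup\{\infty\}$, with $A(\mathbb R)\subset\mathcal H$ and $A(\infty)\in\partial\mathcal H$. Call $A(\infty)$ the root of the tile. The complete list of tiles is:*

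- *one **main** tile, which contains $(0,\sqrt3)$ and has root $0$;*
- *for each Misiurewicz parabolic $a_0\in\partial\mathcal H$, two tiles with root $a_0\neq0$: a **low** tile, on which $h^+$ is bounded, and a **high** tile, on which $h^-$ is bounded.*

*Proof.* We transport the classical parabolic chessboard of $P$ by $\Pi$.

*Step 1: the chessboard.* A *cell* is a component of $\{\operatorname{Im}\varphi\ne0\}$. It is upper or lower according to the sign of $\operatorname{Im}\varphi$.

The branch $-\frac12+\sqrt{z+\frac14}$ of $P^{-1}$ preserves the upper and lower half-planes, and its iterates tend to $0$ there. Using it, one continues $\varphi^{-1}:\mathbb H\to\Omega$ to each closed half-plane $\pm\operatorname{Im}w\ge0$, with values in $B_P$ and limit $0$ at $\infty$. This gives two cells $C^\pm$, the only ones that meet $\overline\Omega$. The other cells are their univalent iterated preimages.

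Hence $\varphi$ maps each cell conformally onto a half-plane. The inverse extends continuously, sending $\mathbb R$ into $B_P$ and $\infty$ to an iterated preimage of $0$, the *root* of the cell. Since $P$ has no critical point on $\partial B_P$, each iterated preimage of $0$ is the root of exactly one upper and one lower cell.

*Step 2: boundary values of $\Pi$.* By Carathéodory's theorem, $\Pi$ extends to a homeomorphism between the circles of prime ends. Let $I$ be the open arc of prime ends formed by the two sides of $(0,\sqrt3]$.

The function $\phi_a(c_2)-\phi_a(c_1)$ extends continuously to $I$. In contrast, $\varphi$ is unbounded near every prime end lying over $\partial B_P$, since roots are dense there. So $\Pi^{-1}(I)$ is a subarc of $\partial\Omega\setminus\{0\}$. By Corollary 3, $\phi_a(c_2)-\phi_a(c_1)$ tends to $\infty$ at both ends of $I$. So this subarc is all of $\partial\Omega\setminus\{0\}$.

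It follows that $\Pi$ extends continuously to $\overline{B_P}\setminus\Omega$, maps $\partial B_P$ bijectively onto $\partial\mathcal H$, and sends $0$ to $0$. Crossing the slit exchanges $c_1$ and $c_2$. So $\Pi$ identifies the two points of $\partial\Omega$ where $\varphi=\pm it$, for each $t>0$.

*Step 3: the tiles.* For each cell $C\ne C^\pm$, the set $\Pi(C)$ is a tile. On it $\delta\circ\Pi=\varphi$ if $C$ is lower, and $\delta\circ\Pi=-\varphi$ if $C$ is upper.

The remaining sets $\Pi(C^-\setminus\Omega)$ and $\Pi(C^+\setminus\Omega)$ are mapped by $\delta$ onto the left and right halves of $\mathbb L$. They are glued along $(0,\sqrt3)$, which corresponds to the negative imaginary axis. Together they form the main tile.

The assertions about $A$ now follow from Steps 1 and 2. Only the main tile has root $0$. Every other root belongs to exactly two tiles, and $c_2$ is the lower critical point on one and the higher on the other.

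*Step 4: nonzero roots are Misiurewicz parabolic.* Let $a_0\ne0$ be a root. Write $\{c_1,c_2\}=\{c,c'\}$ with $c'(a_0)\in B_{a_0}$. The closures of the two tiles with root $a_0$ are compact subsets of $\mathcal H\cup\{a_0\}$. So $\phi_a(c')$ is bounded on them. Hence one tile is low and the other is high.

On either tile, $\phi_a(c)=\pm\delta+O(1)$. Choose a path in the tile, tending to $a_0$, along which $\operatorname{Re}\phi_a(c)\to+\infty$. Fix $n$ so large that $\operatorname{Re}\phi_a(c)+n>M$ along the path and
$$f_a^n(c)=\phi_a^{-1}(\phi_a(c)+n)$$
near its initial point. By analytic continuation this identity holds along the whole path. In the limit, $f_{a_0}^n(c(a_0))=0$.

*Step 5: the converse.* Let $a_0\in\partial\mathcal H$ satisfy $f_{a_0}^n(c(a_0))=0$ for a critical point $c$. Then $a_0\ne0$, since both critical points of $f_0$ lie in parabolic basins.

The holomorphic function $a f_a^n(c(a))$ vanishes at $a_0$ but not on $\mathcal H$. So there is an arc $a_t\to a_0$ along which $f_a^n(c(a))$ has coordinate $Z=it$, with $t\to+\infty$. By (F1), for large $t$ both critical points lie in the basin. The height of $c$ tends to $+\infty$, while the other height stays bounded.

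The tail of this arc therefore lies in a parabolic component, which is joined to $\mathcal H$ through $a_0$. By the definition of $\mathcal K_1$ and Theorem Z, this component is $\mathcal H$. So the tail lies in a single tile and $\delta\to\infty$ along it. Hence $a_0$ is a root. ∎

## 6. Proof of Theorem B

For $a\in\mathcal H$ and a critical point $c$, we have $L_a(c)\notin B_a$ exactly when $\phi_a(c)+\tau\in X_a$. Since $\operatorname{Im}\tau\ge0$, Proposition 2 then shows that the height of $c$ is less than $h^+(a)$. So $a$ lies in a tile and $c=c^-$.

Fix a tile $\mathcal T$ and $\zeta\in Q$. We solve
$$\phi_a(c^-)+\tau=\chi_a(\zeta),\qquad a\in\mathcal T.\tag{7}$$
By Lemma 1, $\mathbf{Esc}^1\cap\mathcal T$ consists of the solutions with $\zeta\in\mathbb H$.

Write $a=A(\delta)$ and define the holomorphic function
$$F_\zeta(\delta)=\chi_a(\zeta)-\phi_a(c^+)-\tau,\qquad\delta\in\mathbb L.$$
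Equation (7) says that $F_\zeta(\delta)=\delta$. Consider the harmonic functions
$$\operatorname{Im}F_\zeta(\delta)=\operatorname{Im}\chi_a(\zeta)-h^+(a)-\operatorname{Im}\tau,$$
$$m_\zeta(\delta):=\operatorname{Im}\big(F_\zeta(\delta)-\delta\big)=\operatorname{Im}\chi_a(\zeta)-h^-(a)-\operatorname{Im}\tau.$$
Since $A(\mathbb R)\subset\mathcal H$, both extend continuously to $\mathbb R$, where they agree. By Proposition 2,
$$\operatorname{Im}F_\zeta<0\quad\text{on }\mathbb L\cup\mathbb R.\tag{8}$$
In particular, $F_\zeta$ maps $\mathbb L$ into itself and is not the identity.

**Proposition 5.** *For every $\zeta\in Q$, equation (7) has no solution in a high tile, and exactly one solution in a low tile or in the main tile.*

*Proof.* If $\mathcal T$ is high or low, its closure is compact in $\mathbb C^*$. So $\operatorname{Im}\chi_a(\zeta)$ is bounded on $\mathcal T$, by (F1).

On a high tile, $m_\zeta$ is therefore a bounded harmonic function. Its boundary values on $\mathbb R$ are negative by (8). Hence $m_\zeta<0$, and $F_\zeta$ has no fixed point.

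On a low tile, $m_\zeta(\delta)=-\operatorname{Im}\delta+O(1)$. On the main tile, Corollary 3 gives $m_\zeta>2\pi(a^{-2}-1)-\operatorname{Im}\tau$ for $a\in(0,\sqrt3)$. In both cases $m_\zeta$ is positive somewhere.

Suppose that $F_\zeta$ has no fixed point. By the Denjoy–Wolff theorem, its iterates converge to a point $x\in\mathbb R\cup\{\infty\}$, and it maps each horodisc at $x$ into itself. If $x\in\mathbb R$, the boundary value of $\operatorname{Im}F_\zeta$ at $x$ is $0$, contradicting (8). If $x=\infty$, the horodiscs are lower half-planes, so $m_\zeta\le0$ everywhere. This is also a contradiction.

So $F_\zeta$ has a fixed point. It is unique by the Schwarz lemma. ∎

Now let $\mathcal T$ be a low tile or the main tile, with root $r$. Let $\sigma(\zeta)\in\mathcal T$ be the solution of (7). The map $\sigma:Q\to\mathcal T$ has three properties.

- It is continuous, by Hurwitz's theorem applied to $F_\zeta-\mathrm{id}$.
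- It is injective, because each $\chi_a$ is injective.
- It tends to $r$ as $\zeta\to0$ or $\zeta\to\infty$. Otherwise $\sigma(\zeta)$ would stay in a compact subset of $\mathcal H$ along some such sequence, since $\overline{\mathcal T}\subset\mathcal H\cup\{r\}$. The left side of (7) would be bounded, contradicting (1).

The set $\mathcal E=\sigma(\mathbb H)=\mathbf{Esc}^1\cap\mathcal T$ is connected. The tiles are disjoint open sets that cover $\mathbf{Esc}^1\cap\mathcal H$. So these sets $\mathcal E$, one for each low or main tile, are exactly the components of $\mathbf{Esc}^1$ in $\mathcal H$. Comparing (5) with (7) shows that $\sigma=\Phi_{\mathcal E}^{-1}$ on $\mathbb H$.

Put $\sigma(0)=\sigma(\infty)=r$. Then $\sigma$ maps the closed disc $Q\cup\{0,\infty\}$ continuously onto $\overline{\mathcal E}$, and it identifies only $0$ and $\infty$. Thus
$$\overline{\mathcal E}=\sigma(Q)\cup\{r\},\qquad\sigma(Q)\subset\mathcal T\subset\operatorname{int}\mathcal K_1,\qquad r\in\partial\mathcal K_1.\tag{9}$$

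Statements (I) and (III) follow from (9), the continuity of $\sigma$, and Lemma 4.

Each Misiurewicz parabolic parameter of $\partial\mathcal H$ is the root of exactly one low tile, and $0$ is the root of the main tile only. The same holds for $-\mathcal H$, whose closure meets $\overline{\mathcal H}$ only at $0$. This proves (II).

Distinct components lie in disjoint tiles, so by (9) their closures can meet only at a common root. By (II) that root is $0$. This proves (IV).

Finally, $\overline{\mathcal E}$ is homeomorphic to the one-point compactification of $Q$. The logarithm maps $Q$ onto a closed strip. A Möbius map takes this strip, together with $\infty$, onto the closed region between two internally tangent circles. Since $\mathcal E$ is simply connected, this proves (V). ∎

## References

- **[BH]** B. Branner and J. H. Hubbard, *The iteration of cubic polynomials, Part I*, Acta Math. 160 (1988), 143–206.
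- **[Ch]** A. Chéritat, *Near parabolic renormalization for unicritical holomorphic maps*, arXiv:1404.4735.
- **[Do]** A. Douady, *Does a Julia set depend continuously on the polynomial?*, Proc. Sympos. Appl. Math. 49, AMS, 1994.
- **[La]** P. Lavaurs, *Systèmes dynamiques holomorphes: explosion de points périodiques paraboliques*, thesis, Université Paris-Sud, 1989.
- **[Mi]** J. Milnor, *Dynamics in One Complex Variable*, 3rd ed., Princeton University Press, 2006.
- **[Na]** S. Nakane, *Branner–Hubbard–Lavaurs deformation of parabolic cubic polynomials*, RIMS Kôkyûroku 1494.
- **[Ou]** R. Oudkerk, *The parabolic implosion for $f_0(z)=z+z^{\nu+1}+O(z^{\nu+2})$*, thesis, University of Warwick, 1999.
- **[Ra]** T. Ransford, *Potential Theory in the Complex Plane*, Cambridge University Press, 1995.
- **[Sh]** M. Shishikura, *Bifurcation of parabolic fixed points*, in *The Mandelbrot Set, Theme and Variations*, LMS Lecture Note Series 274, Cambridge University Press, 2000.
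- **[TY]** Tan Lei and Yin Yongcheng, *Local connectivity of the Julia set for geometrically finite rational maps*, Sci. China Ser. A 39 (1996), 39–47.
- **[Z22]** R. Zhang, *Parabolic components in cubic polynomial slice $\mathrm{Per}_1(1)$*, arXiv:2210.14305.
- **[Z24]** R. Zhang, *On dynamical parameter space of cubic polynomials with a parabolic fixed point*, J. London Math. Soc. 110 (2024), no. 6, e70038.
- **[Z25]** R. Zhang, *Parabolic implosion in the parameter space of cubic polynomials*, arXiv:2508.16430.
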